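# The bounded subcomplete forcing axiom does not bound the continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relative to large cardinals, the bounded subcomplete forcing axiom BSCFA is consistent with an arbitrarily large continuum and with the nonexistence of a definable well-order of the reals. Conversely, if there is no inner model with a Woodin cardinal, then BSCFA yields a definable well-order of $P(\omega_1)$.

## 1. Introduction

Bounded Martin's Maximum implies $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$ and gives a well-order of $P(\omega_1)$ definable with parameters over $H_{\omega_2}$ (Todorčević [19]). The bounded proper forcing axiom has the same consequences (Moore [11]; see also Caicedo–Veličković [2]).

Fuchs [3] investigated whether Jensen's subcomplete forcing behaves in the same way. He proved the following.

* BSCFA has both consequences *if some real has no sharp*. Under that hypothesis, BSCFA also fails after any forcing that adds a subset of $\omega_1$ and preserves $\omega_1$ and $\omega_2$.
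* The stronger boldface subcomplete maximality principle gives a definable well-order of $P(\omega_1)$ of type $\omega_2$ if there are only set-many grounds, or if there is no inner model with an inaccessible limit of measurables.

BSCFA is equiconsistent with a reflecting cardinal [4]. The unbounded axiom SCFA is consistent with $\diamondsuit$ [7], with $\diamondsuit^+$ [12], and with various configurations in which $2^{\aleph_0}=\aleph_2$ [6, 13]. To my knowledge, no model of BSCFA was known to satisfy $2^{\aleph_0}>\aleph_2$ or to lack a definable well-order of the reals.

We show that the analogy with proper forcing fails in the presence of large cardinals.

**Theorem A.** Assume there is a proper class of Woodin limits of Woodin cardinals. Then there is a model $W$ of ZFC such that, for every cardinal $\kappa\ge\aleph_2$ of $W$, the extension of $W$ by $\kappa$ Cohen reals satisfies:

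1. BSCFA, even for $\infty$-subcomplete forcing;
2. $2^{\aleph_0}\ge\kappa$;
3. no well-order of $\mathbb R$ is definable from ordinals and members of $H_{\omega_2}$. In particular, choice fails in $L(P(\omega_1))$.

Thus Fuchs's hypothesis on sharps cannot be removed from any of his conclusions about BSCFA, and BSCFA can be indestructible under Cohen forcing. The hypothesis of Theorem A is weaker in consistency strength than a supercompact cardinal. The next result shows that Woodin cardinals are needed.

**Theorem B.** If BSCFA holds and there is no inner model with a Woodin cardinal, then $P(\omega_1)$ has a well-order definable with parameters over $H_{\omega_2}$.

The proof of Theorem A does not iterate subcomplete forcing. We arrange that each subset of $\omega_1$ is definable from a real and a sequence $f$ resembling a Lévy generic. Subcomplete forcing preserves this resemblance. Given a $\Sigma_1$ statement true in a subcomplete extension, we take a countable model of it and iterate that model so that its version of $f$ is sent *exactly* to $f$. The resulting witness lies in the ground model.

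Several ingredients adapt known ideas. Lemma 3 follows Jensen's proofs that subcomplete forcing preserves $\diamondsuit$ and Suslin trees (see [5, 7]). Lemmas 5 and 6 adapt Woodin's iterability arguments [20]. Guiding iterations by a fixed collapsing sequence recalls his $\mathbb Q_{\max}$, and closing the reals under a mouse operator follows his model of Bounded Martin's Maximum [20, Ch. 10].

## 2. Conventions and quoted results

For an extensional set $X$, let $\pi_X:X\to N_X$ be the transitive collapse.

A poset $\mathbb P$ is *$\infty$-subcomplete* [6] if the following holds for some $\theta$ with $\mathbb P\in H_\theta$. Suppose that

* $H_\theta\subseteq N=L_\tau[A]\models\mathrm{ZFC}^-$ and $\tau>\theta$;
* $\bar N$ is countable, transitive and full, and $\sigma:\bar N\prec N$ sends $(\bar{\mathbb P},\bar\theta,\bar s)$ to $(\mathbb P,\theta,s)$;
* $\bar G\subseteq\bar{\mathbb P}$ is $\bar N$-generic.

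Then some condition forces that there is $\sigma':\bar N\prec N$ which agrees with $\sigma$ on $\bar{\mathbb P},\bar\theta,\bar s$ and satisfies $\sigma'[\bar G]\subseteq\dot G$.

All we need about fullness is that arbitrarily large $N$ as above are full, and that $\pi_X(N)$ is then full whenever $N\in X\prec H_\chi$ with $\chi$ large. Subcomplete posets are $\infty$-subcomplete, and $\infty$-subcomplete posets add no reals.

We use the following known results.

**(Q1)** (Bagaria [1].) The bounded forcing axiom for $\mathbb P$ holds if and only if every $\Sigma_1$ statement with parameters in $H_{\omega_2}$ that is forced by $\mathbb P$ is true. It suffices to consider parameters $A\subseteq\omega_1$.

**(Q2)** (Woodin; see [9, 10].) Let $\lambda$ be Woodin and let $G$ be generic for the countable stationary tower $\mathbb Q_{<\lambda}$. There is an elementary $j:V\to V^*$ with critical point $\omega_1$, where $V^*$ is transitive and closed under $\omega$-sequences in $V[G]$. A stationary $a\subseteq[Z]^\omega$ in $V_\lambda$ belongs to $G$ if and only if $j[Z]\in j(a)$.

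If $\lambda$ is also a limit of Woodin cardinals, some generic extension contains $V$-generics $G\subseteq\mathbb Q_{<\lambda}$ and $G'\subseteq\mathrm{Col}(\omega,{<}\lambda)$ such that $V[G]$ and $V[G']$ have the same reals.

**(Q3)** (Martin–Steel and Woodin, via the tree production lemma; see [10, 17].) Assume a proper class of Woodin cardinals. Suppose a formula $\Phi(x)$ about reals is absolute between any generic extension and its further generic extensions. Suppose it is also absolute between $V^*$ and $V[G]$ in (Q2). Then $\{x:\Phi(x)\}$ and its complement are $\kappa$-homogeneously Suslin for every $\kappa$.

A set is $\kappa$-homogeneously Suslin if it is $p[S]$ for a tree $S$ with coherent $\kappa$-complete measures $U_s$ on its sections $S_s$, such that $\langle U_{x\restriction n}:n<\omega\rangle$ is a countably complete tower for each $x\in p[S]$.

**(Q4)** (See [15, 18], and [21] for these operators over arbitrary sets.) Assume a proper class of Woodin cardinals. For every transitive set $a$ there is a mouse $M_2^\#(a)$ with these properties.

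* It is unchanged by set forcing, and each of its elements is definable in it from members of $a\cup\{a\}$.
* For countable $a$, the relation $N=M_2^\#(a)$ is projective in the codes. In general, $M_2^\#(a)$ is the unique $a$-premouse whose countable elementary substructures collapse to mice of this form. Hence an inner model with a proper class of Woodin cardinals that is closed under $\omega$-sequences computes it correctly.
* Cut it at the critical point of its top extender, and force with a poset in $a$ that makes $a$ well-orderable. The result is a ZFC model with two Woodin cardinals above the rank of $a$.

## 3. Pseudogeneric sequences

For $\omega\le\alpha\le\beta$, let $\mathbb C(\alpha,\beta)$ be the Lévy collapse consisting of finite partial functions $p$ on $[\alpha,\beta)\times\omega$ with $p(\xi,n)<\xi$. It is ccc when $\beta\le\omega_1$.

A *Lévy sequence* is a total function $f$ on $[\omega,\omega_1)\times\omega$ with $f(\xi,n)<\xi$. Write $f[\alpha,\beta)$ for its restriction to $[\alpha,\beta)\times\omega$, and put
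$$f{\restriction}\alpha=f[\omega,\alpha),\qquad f^\alpha=f[\alpha,\omega_1).$$
Genericity of $f[\alpha,\beta)$ always refers to $\mathbb C(\alpha,\beta)$.

For sets of ordinals $x$ and $b$, put $b_x=\pi_x[b\cap x]$. If $x$ contains the ordinals occurring in a condition $p$, let $p_x$ be the result of applying $\pi_x$ to them.

**Definition.** Let $f$ be a Lévy sequence. For $\gamma\ge\omega_1$, $b\subseteq\gamma$ and $p\in\mathbb C(\omega_1,\gamma)$, let $S(\gamma,b,p)$ be the set of countable $x\subseteq\gamma$ such that

* $\alpha=x\cap\omega_1$ is an infinite ordinal;
* $p_x$ is defined and $p_x\subseteq f$;
* $f^\alpha$ is generic over $L[b_x]$.

Call $f$ *pseudogeneric* if every $S(\gamma,b,p)$ is stationary in $[\gamma]^\omega$.

**Lemma 1.**

(a) Suppose $S(\gamma,b,p)$ is stationary whenever $\gamma<\omega_2$. Then $f$ is pseudogeneric in $V$, and in every transitive ZFC model $M$ with $f\in M$ and $\omega_1^M=\omega_1$.

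(b) Suppose $f$ is pseudogeneric, $\chi>\omega_1$ is regular and $p\in\mathbb C(\omega_1,\chi)$. Then stationarily many countable $X\prec H_\chi$ are *good for $p$*, in the following sense: $p\in X$, $\pi_X(p)\subseteq f$, and there is a bounded $d\subseteq\omega_1$ such that $N_X\in L[d]$ and $f^{X\cap\omega_1}$ is generic over $L[d]$.

*Proof.* (a) We allow $M=V$. Fix $\gamma,b,p$ and $F:\gamma^{<\omega}\to\gamma$ in $M$. In $M$, take an $F$-closed set of size $\omega_1$ that contains all countable ordinals and the ordinals of $p$. Collapsing it, we may assume $|\gamma|^M=\omega_1$.

Then $M$ contains a true club of $[\gamma]^\omega$. So it contains an $F$-closed $x\in S(\gamma,b,p)$. Membership in $S(\gamma,b,p)$ is downward absolute to $M$.

(b) Let $\gamma=|H_\chi|$ and fix a bijection $e:\gamma\to H_\chi$. Let $b$ code $\{(\xi,\eta):e(\xi)\in e(\eta)\}$ by Gödel pairing. For club many $x$, the set $X=e[x]$ is elementary in $H_\chi$, $X\cap\chi=x\cap\chi$, and $b_x$ codes $N_X$. Take such an $x$ in $S(\gamma,b,p)$ and put $d=b_x$. ∎

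**Lemma 2.** Suppose that for every $B\subseteq\omega_1$ there are an inner model $K$ of ZFC and $\alpha_0<\omega_1$ such that $f^{\alpha_0}$ is $K$-generic and $B\in K[f^{\alpha_0}]$. Then $f$ is pseudogeneric.

*Proof.* Fix $\gamma<\omega_2$, $b$, $p$ and $F:\gamma^{<\omega}\to\gamma$. Choose $K$ and $\alpha_0$ so that $K[f^{\alpha_0}]$ contains $b$, $F$ and a bijection between $\omega_1$ and $\gamma$. The forcing has the $\omega_1^V$-chain condition in $K$. So there is a bijection $e:\omega_1\to\gamma$ already in $K$.

In $K$, fix names $\dot b,\dot F$ and maximal antichains deciding each statement "$\xi\in\dot b$" and each value of $\dot F$. There is a club $C\in K$ of ordinals $\alpha\in(\alpha_0,\omega_1)$ such that

* $e[\alpha]\cap\omega_1=\alpha$, and $e[\alpha]$ contains the ordinals of $p$;
* $e[\alpha]$ contains all possible values of $\dot F$ on $e[\alpha]^{<\omega}$;
* for $\xi\in e[\alpha]$, the antichain deciding "$\xi\in\dot b$" lies in $\mathbb C(\alpha_0,\alpha)$.

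For $\alpha\in C$, the set $b_{e[\alpha]}$ lies in $K[f[\alpha_0,\alpha)]$, and $f^\alpha$ is generic over this model.

Also $p_{e[\alpha]}\in\mathbb C(\alpha,\omega_1)$. So the conditions extending $p_{e[\alpha]}$ for some $\alpha\in C$ form a dense set in $K$. Hence some $e[\alpha]$ with $\alpha\in C$ is an $F$-closed member of $S(\gamma,b,p)$. Apply Lemma 1(a). ∎

The next lemma is the only use of subcompleteness in the proof of Theorem A, apart from the fact that no reals are added.

**Lemma 3.** Suppose there is a Cohen real over $L[B]$ for every $B\subseteq\omega_1$. Then $\infty$-subcomplete forcing preserves pseudogenericity.

*Proof.* Let $f$ be pseudogeneric and let $\theta$ witness the $\infty$-subcompleteness of $\mathbb P$. Suppose $q\in\mathbb P$ forces that no member of $S(\gamma,\dot b,p)$ is closed under $\dot F$.

Choose a full $N$ as in the definition containing $s=(q,\gamma,\dot b,p,\dot F)$. Take $X\prec H_\chi$ containing $N,\mathbb P,\theta,s$ and good for $p$, with witness $d$. Put $\alpha=X\cap\omega_1$, and write bars for images under $\pi_X$.

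The poset $\bar{\mathbb P}$ lies in $L[d]$ and is countable in $L[d][f^\alpha]$. By hypothesis there is an $L[d][f^\alpha]$-generic $\bar G\subseteq\bar{\mathbb P}$ containing $\bar q$. By the product lemma, $f^\alpha$ is generic over $L[d][\bar G]$.

Apply $\infty$-subcompleteness to $\pi_X^{-1}{\restriction}\bar N$. We obtain a generic $G$ and an embedding $\sigma':\bar N\prec N$ in $V[G]$ with $\sigma'(\bar s)=s$ and $\sigma'[\bar G]\subseteq G$. Thus $q\in G$, and $\sigma'$ lifts to $\bar N[\bar G]\prec N[G]$.

Let $x=\operatorname{ran}(\sigma')\cap\gamma$. Then $x$ is closed under $\dot F^G$, $x\cap\omega_1=\alpha$, and $p_x=\bar p\subseteq f$. Moreover
$$(\dot b^G)_x\in\bar N[\bar G]\subseteq L[d][\bar G].$$
So $x\in S(\gamma,\dot b^G,p)$, contradicting $q\in G$. ∎

## 4. Iterations that follow a given sequence

**Lemma 4.** Suppose $f$ is pseudogeneric, $\lambda$ is Woodin, and $\delta<\lambda$ is the least measurable cardinal. There is $a\in\mathbb Q_{<\lambda}$ such that each generic $G\ni a$ determines an elementary $i:V\to V'$ with these properties:

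* $V'$ is transitive, $\operatorname{crit}(i)=\omega_1$ and $i(\omega_1)=\delta$;
* $t_G:=i(f)[\omega_1,\delta)$ is $V$-generic.

Moreover, $p\mapsto\|p\subseteq t_{\dot G}\|$ is a complete embedding of $\mathbb C(\omega_1,\delta)$ into the completion of $\mathbb Q_{<\lambda}{\restriction}a$.

*Proof.* Let $a$ consist of the countable $Y\prec V_{\delta+1}$ such that, with $\alpha=Y\cap\omega_1$ and $\eta=\operatorname{otp}(Y\cap\delta)$:

(i) $f[\alpha,\eta)$ meets every dense subset of $\mathbb C(\alpha,\eta)$ in $N_Y$;

(ii) $\eta$ is closed under every $h:\omega_1\to\omega_1$ in $Y$.

We claim that for each $p\in\mathbb C(\omega_1,\delta)$, the set
$$a_p=\{Y\in a:p\in Y,\ \pi_Y(p)\subseteq f\}$$
is stationary.

Fix $F:V_{\delta+1}^{<\omega}\to V_{\delta+1}$ and a normal measure $U$ on $\delta$. Take $X_0\prec H_\chi$ containing $F$ and $U$ and good for $p$, with witness $d$. Define a continuous chain $\langle X_\nu:\nu<\omega_1\rangle$ by
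$$X_{\nu+1}=\{g(\xi_\nu):g\in X_\nu,\ \operatorname{dom}g=\delta\},\qquad \xi_\nu=\min\bigcap(U\cap X_\nu).$$
By normality, $X_{\nu+1}\cap\delta$ properly end-extends $X_\nu\cap\delta$. In particular, all the $X_\nu$ have the same countable ordinals, the same functions $\omega_1\to\omega_1$, and the same collapse of $p$.

The collapse of $X_\nu$ is the $\nu$-th iterated ultrapower of $N_{X_0}$ by $\pi_{X_0}(U)$. It therefore lies in $L[d]$, and $X_\nu\cap V_{\delta+1}$ satisfies (i). The ordinals $\operatorname{otp}(X_\nu\cap\delta)$ form a club in $\omega_1$, so (ii) holds for some $\nu$. Then $X_\nu\cap V_{\delta+1}$ is an $F$-closed member of $a_p$. This proves the claim.

Now let $G\ni a$ be generic, with embedding $j:V\to V^*$. Since $j[V_{\delta+1}]\in j(a)$, the function $j(f)[\omega_1,\delta)$ is $V$-generic. Also $\delta$ is closed under $j(h)$ for every $h:\omega_1\to\omega_1$ in $V$. Put
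$$H=\{j(h)(\xi):h\in V,\ \operatorname{dom}h=\omega_1,\ \xi<\delta\}.$$
As $\delta$ is closed under Gödel pairing, $\operatorname{ran}j\subseteq H\prec V^*$. Moreover $H\cap j(\omega_1)=\delta$. Let $V'$ be the collapse of $H$ and let $i=\pi_H\circ j$. Then $i(\omega_1)=\delta$ and $i(f)=j(f){\restriction}\delta$.

Finally, $a_p$ forces $p\subseteq t_{\dot G}$, so each Boolean value in the statement is nonzero. Since $t_{\dot G}$ is forced to be generic, maximal antichains are sent to maximal antichains. Thus the map is a complete embedding. ∎

Call a transitive ZFC model $M$ *suitable* if it comes with a sequence $f^M$ that is pseudogeneric in $M$ and a cardinal $\lambda$ that is Woodin in $M$.

A *step* from $M$ is a map $i:M\to M'$ given by Lemma 4 and an $M$-generic $G\ni a$. It is the ultrapower by the extender $\{(\xi,Z):\xi<\delta,\ \xi\in j(Z)\}$, formed with functions in $M$ whose domain is $\omega_1^M$. This extender can be read off from $G$:
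$$\xi\in j(Z)\iff\{Y\in a:\operatorname{otp}(Y\cap\xi)\in Z\}\in G.$$
So steps also make sense for $H_\kappa^M$, when $\kappa>2^\lambda$ is regular in $M$, and for ill-founded models elementarily equivalent to $M$ or $H_\kappa^M$.

An *iteration of length $\nu$* is a system $\langle M_\xi,i_{\xi\zeta}:\xi\le\zeta\le\nu\rangle$ with steps at successors and direct limits at limits. Call $M$ *iterable* if all its iterations of countable length have well-founded models.

**Lemma 5.** If $M$ is countable and suitable, then all models in an iteration of $M$ of length $\nu\in M$ are well-founded.

*Proof.* Let $\kappa>2^\lambda$ be regular in $M$ and let $\eta<\kappa$. Let $\Psi(\nu,\kappa,\eta)$ say that some iteration of $H_\kappa^M$ of length $\nu$ has its last model ill-founded below the image of $\eta$. Intermediate models are allowed to be ill-founded.

This statement is $\Sigma^1_1$ in codes for its parameters. It therefore holds if and only if $M$ thinks that it is forced by the collapse of those parameters. So $\Psi$ is uniformly definable in countable suitable models.

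Iterations of $H_\kappa^M$ are exactly the restrictions of iterations of $M$. This is because $H_\kappa^M$ contains the relevant dense sets and is closed under $\omega_1$-sequences in $M$.

Suppose the lemma fails. Iteration maps are cofinal in the ordinals, so $\Psi$ holds of some triple in $M$. Take the lexicographically least such triple $(\nu,\kappa,\eta)$, and lift a witnessing iteration to $M$. By minimality, $M_\xi$ is well-founded for all $\xi<\nu$. By Lemma 4, $\nu$ is a limit.

Choose $\xi<\nu$ and $\eta'<i_{0\xi}(\eta)$ such that $M_\nu$ is ill-founded below $i_{\xi\nu}(\eta')$. The rest of the iteration witnesses $\Psi(\nu',i_{0\xi}(\kappa),\eta')$ for $M_\xi$, with $\nu'\le\nu\le i_{0\xi}(\nu)$. This triple precedes $i_{0\xi}(\nu,\kappa,\eta)$, contradicting elementarity. ∎

**Lemma 6.** Let $\mathbf M$ be suitable with $\omega_1\in\mathbf M$, and let $\mu>\lambda$ be measurable in $\mathbf M$. Let $X\prec\mathbf M$ be countable and contain $f^{\mathbf M},\lambda,\mu$. Put $M_0=\pi_X(V_\mu^{\mathbf M})$.

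(a) $M_0$ is suitable and iterable.

(b) Suppose $\mathbf M=V_\theta$, and $R\in X$ is a set of reals whose complement is $\mu^+$-homogeneously Suslin in $V_\theta$. Then $i(R\cap M_0)\subseteq R$ for every countable iteration map $i$ of $M_0$.

*Proof.* (a) Suitability follows from Lemma 1(a) applied in $\mathbf M$.

Countable linear iterates of $N_X$ by a measure on $\pi_X(\mu)$ embed into internal iterates of $\mathbf M$, so they are well-founded. Given $\nu<\omega_1$, choose such an iterate $M^*$ with $\nu\in M^*$. Then $M_0$ is a rank initial segment of $M^*$ at an inaccessible. Any iteration of $M_0$ of length $\nu$ lifts to $M^*$, and Lemma 5 applies.

(b) Suppose the iteration has length $\nu$ and $x\in i(R\cap M_0)\setminus R$. Take a tree $S\in X$ and measures $\langle U_s\rangle\in X$ witnessing the homogeneity of $\mathbb R\setminus R$. By countable completeness, there is $u$ with $u{\restriction}n\in\bigcap(X\cap U_{x\restriction n})$ for all $n$. Put
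$$X'=\{g(u{\restriction}n):g\in X,\ n<\omega\}\prec V_\theta.$$
The measures are $\mu^+$-complete, so $X'\cap V_\mu=X\cap V_\mu$. Also $x\in p[\pi_{X'}(S)]$.

Form $M^*$ from $X'$ as in (a), and let $S^*$ be its version of $S$. Then $x\in p[S^*]$, while $M^*$ satisfies $p[S^*]\cap(R\cap M_0)=\emptyset$. Lift $i$ to a map $i^*$ on $M^*$. The target of $i^*$ is well-founded and contains $x$, so it sees that $x\in p[i^*(S^*)]$. This contradicts elementarity. ∎

Call a set *$f$-definable* if, for some bounded $b\subseteq\omega_1$, it is definable with parameters over $(L_{\omega_1}[b,f],\in,f)$.

**Lemma 7.** Let $f$ be a Lévy sequence. Let $M_0$ be countable, suitable and iterable, with $\omega_1^{M_0}=\alpha$ and $f^{M_0}=f{\restriction}\alpha$. Suppose $d\subseteq\alpha$ is such that $M_0\in L[d]$, $M_0$ has size at most $|\alpha|$ in $L[d]$, and $f^\alpha$ is generic over $L[d]$.

Then $L[d,f]$ contains an iteration of $M_0$ of length $\omega_1$, with transitive models, such that:

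1. $i_{0\omega_1}(f{\restriction}\alpha)=f$;
2. $M_\nu\in L[d,f{\restriction}\alpha_\nu]$ for $\nu<\omega_1$, where $\alpha_\nu=\omega_1^{M_\nu}$;
3. the sequence of its countable initial segments is $f$-definable.

*Proof.* Put $K_\beta=L[d][f[\alpha,\beta)]$, with its canonical well-order. We maintain three conditions:

* $f^{M_\nu}=f{\restriction}\alpha_\nu$;
* the iteration through $\nu$ belongs to $K_{\alpha_\nu}$;
* $M_\nu$ has size at most $|\alpha_\nu|$ in $K_{\alpha_\nu}$.

Given $M_\nu$, let $\delta_\nu$ be its least measurable and put $t=f[\alpha_\nu,\delta_\nu)$. This is generic over $K_{\alpha_\nu}$, hence over $M_\nu$. Since $\delta_\nu>\alpha_\nu$, the model $M_\nu[t]$ is countable in $K_{\delta_\nu}$.

So $K_{\delta_\nu}$ contains an $M_\nu[t]$-generic for the quotient by the complete embedding of Lemma 4. That is, it contains an $M_\nu$-generic $G$ with $t_G=t$. Use the least such $G$ for the next step. Then $\alpha_{\nu+1}=\delta_\nu$, and the three conditions persist.

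At a countable limit $\nu$, the direct limit is well-founded by iterability, and $\alpha_\nu=\sup_{\xi<\nu}\alpha_\xi$. The recursion so far uses only $d$, $M_0$ and $f[\alpha,\alpha_\nu)$, so it can be carried out in $K_{\alpha_\nu}$. There $M_\nu$ is a direct limit of $\nu\le\alpha_\nu$ countable models. So the conditions persist again.

The limit at $\omega_1$ is well-founded because $\omega_1$ has uncountable cofinality. Its Lévy sequence is $\bigcup_\nu f{\restriction}\alpha_\nu=f$. All choices are made at countable levels of the models $K_\beta$, so the recursion is definable over $(L_{\omega_1}[d,f],\in,f)$. ∎

## 5. A sufficient condition for BSCFA

**Theorem 8.** Assume ZFC and the following.

(H1) Each $A\subseteq\omega_1$ is $f$-definable for some pseudogeneric $f$.

(H2) For each $B\subseteq\omega_1$ there is a Cohen real over $L[B]$.

(H3) Each set of ordinals belongs to a transitive ZFC model with two Woodin cardinals above the supremum of that set.

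Then the bounded forcing axiom holds for all $\infty$-subcomplete posets.

*Proof.* First note that (H3) is preserved by set forcing. Apply it to a code for the poset and a name, and use the preservation of Woodin cardinals under small forcing.

Let $A\subseteq\omega_1$ and let $\varphi$ be $\Sigma_1$. Suppose $V[G]\models\varphi(A)$, where $G$ is generic for an $\infty$-subcomplete poset. Fix a pseudogeneric $f$ and a definition of $A$ over $(L_{\omega_1}[b,f],\in,f)$ from a parameter $c$. By Lemma 3, $f$ is pseudogeneric in $V[G]$.

Work in $V[G]$. By (H3) and Löwenheim–Skolem, there is a transitive ZFC model $\mathbf M$ of size $\omega_1$ such that

* $\omega_1^{\mathbf M}=\omega_1$ and $A,f,b,c\in\mathbf M$;
* $\mathbf M\models\varphi(A)$;
* $\mathbf M$ has a Woodin cardinal $\lambda$ and a measurable $\mu>\lambda$.

By Lemma 1(a), $\mathbf M$ is suitable with $f^{\mathbf M}=f$. By Lévy absoluteness, $V_\mu^{\mathbf M}\models\varphi(A)$.

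Fix a bijection $e:\omega_1\to\mathbf M$, and let $D\subseteq\omega_1$ code the pulled-back membership relation. For club many $\alpha$, the set $X=e[\alpha]$ is elementary in $\mathbf M$, contains all the objects just named, satisfies $X\cap\omega_1=\alpha$, and has its collapse coded by $D\cap\alpha$. Since $S(\omega_1,D,\emptyset)$ is stationary, we can choose such an $\alpha$ with $f^\alpha$ generic over $L[D\cap\alpha]$.

Apply Lemmas 6(a) and 7 to $M_0=\pi_X(V_\mu^{\mathbf M})$ and $d=D\cap\alpha$. We obtain an elementary $i:M_0\to N$ with $N$ transitive, $N\in L[d,f]$ and $i(f{\restriction}\alpha)=f$.

The parameters $b$ and $c$ are hereditarily countable in $\mathbf M$, so $\pi_X$ and $i$ both fix them. Hence $i(\pi_X(A))$ is defined over $(L_{\omega_1}[b,f],\in,f)$ by the formula and parameter that define $A$. Thus $i(\pi_X(A))=A$, and $N\models\varphi(A)$.

No reals were added, so $d\in V$. Therefore $N\in V$, and $\varphi(A)$ holds in $V$. Apply (Q1). ∎

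## 6. Proof of Theorem A

Assume there is a proper class of Woodin limits of Woodin cardinals. Put
$$\mathcal O=\{(a,\varphi,x):a\text{ is transitive},\ x\in a^{<\omega},\ M_2^\#(a)\models\varphi(x)\}.$$
For a Lévy sequence $g$, let $\mathcal W(g)=L[\mathcal O](H_{\omega_1}\cup\{g\})$, regarded as a structure with the predicate $\mathcal O$.

This is an inner model of ZF closed under $M_2^\#$. Each of its elements is definable in it from $g$, a real and ordinals. Within it, each nonempty set is a surjective image of $\gamma\times\mathbb R$ for some ordinal $\gamma$.

For a formula $\psi$, let $\Phi_\psi(\alpha,u,s,p)$ say that

* $\omega\le\alpha<\omega_1$, $u$ is the restriction of a Lévy sequence to $[\omega,\alpha)\times\omega$, and $s\in H_{\omega_1}$;
* $p\in\mathbb C(\alpha,\omega_1)$ forces $\mathcal W(u\cup\dot t)\models\psi(s,u\cup\dot t)$, where $\dot t$ names the generic function.

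**Lemma 9.** The formula $\Phi_\psi$ is absolute between any generic extension and its further generic extensions. In each such extension, the set of reals coding tuples that satisfy $\Phi_\psi$ has a $\kappa$-homogeneously Suslin complement for every $\kappa$.

*Proof.* Work inside a generic extension $V^+$ of $V$. Let each of $P_0,P_1\subseteq V^+$ be either a generic extension of $V$ or a tower ultrapower $V^*\subseteq V[G]\subseteq V^+$. We claim that if $P_0$ and $P_1$ have the same reals, then they agree on $\Phi_\psi$.

Let $t$ be $\mathbb C(\alpha,\omega_1^{P_0})$-generic over $V^+$. By the ccc, names for reals can be taken in the common $H_{\omega_1}$. So $P_0[t]$ and $P_1[t]$ have the same reals.

By (Q4), both compute $\mathcal O$ as $V^+[t]$ does. For a tower ultrapower this uses that $V^*[t]$ is closed under $\omega$-sequences in $V[G][t]$, again by the ccc. Hence both compute the same $\mathcal W(u\cup t)$. Since $t$ can be chosen to extend any given condition, the two forcing relations agree. This proves the claim.

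In particular, $V^*$ and $V[G]$ agree on $\Phi_\psi$.

Now let $\lambda$ be a Woodin limit of Woodin cardinals, and take $G$ and $G'$ as in (Q2). For $z\in H_{\omega_1}^V$,
$$V\models\Phi_\psi(z)\iff V^*\models\Phi_\psi(z)\iff V[G']\models\Phi_\psi(z).$$
By homogeneity, $\Phi_\psi(z)$ holds if and only if $\mathrm{Col}(\omega,{<}\lambda)$ forces it. The same is true in any extension by a poset of size less than $\lambda$, and the collapse absorbs such posets. This gives generic absoluteness.

The whole argument applies in any generic extension, so (Q3) finishes the proof. ∎

Let $f$ be $\mathbb C(\omega,\omega_1)$-generic over $V$, and put $W_1=\mathcal W(f)^{V[f]}$. By Lemma 2 with $K=V$, the sequence $f$ is pseudogeneric in $V[f]$.

**Lemma 10.** Let $T\in W_1$ be a nonempty tree of countable sequences of reals that has no terminal nodes and is closed under unions of countable chains. Then $T$ has an $f$-definable branch of length $\omega_1$.

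*Proof.* Every $f$-definable set belongs to $W_1$, and the assertion can be expressed there. Suppose it fails. Minimizing the ordinal parameters, we get a counterexample of the form
$$T=\{s:W_1\models\psi((s,z),f)\}$$
with $z$ a real. Write $\Phi=\Phi_\psi$. By the forcing theorem over $V[f{\restriction}\beta]$ and Lemma 9, whenever $s,z\in V[f{\restriction}\beta]$ we have
$$s\in T\iff V[f]\models\exists p\subseteq f^\beta\ \ \Phi(\beta,f{\restriction}\beta,(s,z),p).\tag{$*$}$$

Work in $V[f]$, and let $R$ be the set of real codes for tuples satisfying $\Phi$. By choice, $T$ has a branch $B$ of length $\omega_1$. By the ccc, there is a club $C$ of ordinals $\beta$ with $z,B{\restriction}\beta\in V[f{\restriction}\beta]$. Thus:

$(**)$ For each $\beta\in C$ there is $p\subseteq f^\beta$ such that $(\beta,f{\restriction}\beta,(B{\restriction}\beta,z),p)$ has a code in $R$.

Choose a Woodin cardinal $\lambda$ and a measurable $\mu>\lambda$. Choose an inaccessible $\theta>\mu$ such that $V_\theta$ contains a $\mu^+$-homogeneous representation of $\mathbb R\setminus R$. Take $Z\prec V_\theta$ of size $\omega_1$ containing all countable ordinals and $f,z,B,C,R,\lambda,\mu$. Fix a bijection $e:\omega_1\to Z$ and a code $D\subseteq\omega_1$ for the pulled-back membership relation.

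For club many $\alpha$, the set $X=e[\alpha]$ is elementary in $V_\theta$, contains these parameters, satisfies $X\cap\omega_1=\alpha$, and has its collapse coded by $d=D\cap\alpha$. By the ccc, we can also require $d\in V[f{\restriction}\alpha]$. Then $f^\alpha$ is generic over $L[d]$.

Iterate $M_0=\pi_X(V_\mu)$ by Lemmas 6(a) and 7. Put
$$B^*=i_{0\omega_1}(\pi_X(B))=\bigcup_{\nu<\omega_1}i_{0\nu}(\pi_X(B)).$$
This is an $f$-definable sequence of length $\omega_1$.

Fix $\nu<\omega_1$. The club $i_{0,\nu+1}(\pi_X(C))$ is unbounded in $\alpha_\nu$, so it contains $\alpha_\nu$. Apply $(**)$ in $M_{\nu+1}$. By Lemma 6(b), the code it provides really belongs to $R$. So the right side of $(*)$ holds for $\beta=\alpha_\nu$ and $s=B^*{\restriction}\alpha_\nu$.

Moreover $s,z\in M_\nu\subseteq V[f{\restriction}\alpha_\nu]$, by Lemma 7(2). Thus $(*)$ applies and gives $B^*{\restriction}\alpha_\nu\in T$. Hence $B^*$ is a branch of $T$, a contradiction. ∎

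**Corollary 11.** In $W_1$, every subset of $\omega_1$ is $f$-definable, and $\mathrm{DC}_{\omega_1}$ holds.

*Proof.* For the first assertion, apply Lemma 10 to the tree of proper initial segments of a characteristic function.

For the second, work in $W_1$. Let $\Gamma$ assign a nonempty subset of a set $Z$ to each countable sequence from $Z$. Fix a surjection $\rho:\gamma\times\mathbb R\to Z$. Given reals $\langle r_\xi:\xi<\beta\rangle$, try to define $z_\xi=\rho(\eta,r_\xi)$ recursively, where $\eta$ is least with
$$\rho(\eta,r_\xi)\in\Gamma(\langle z_\zeta:\zeta<\xi\rangle).$$
The sequences of reals for which this recursion succeeds form a tree as in Lemma 10. A branch gives the required $\omega_1$-sequence of choices. ∎

### Restoring choice

Force over $W_1$ with $\mathbb H=(\mathbb R^{<\omega_2})^{W_1}$, ordered by end-extension. Call the extension $W$.

By $\mathrm{DC}_{\omega_1}$, the cardinal $\omega_2$ is regular in $W_1$, so $\mathbb H$ is closed under $\omega_1$-chains. By $\mathrm{DC}_{\omega_1}$ again, $\mathbb H$ adds no subsets of $\omega_1$. It well-orders $\mathbb R$, and hence every set in $W_1$. So $W\models\mathrm{ZFC}$.

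The model $W$ has three further properties.

**(W1)** Every subset of $\omega_1$ is $f$-definable.

This follows from Corollary 11.

**(W2)** For each bounded $b\subseteq\omega_1$ there is $\alpha<\omega_1$ such that $f^\alpha$ is generic over $L[b,f{\restriction}\alpha]$.

Indeed, choose $\alpha$ with $b\in V[f{\restriction}\alpha]$.

**(W3)** Hypothesis (H3) holds.

Given a set of ordinals in $W$, choose a transitive $a_0\in W_1$ containing $\mathbb H$, a name for the set, and its supremum. Let $\rho\in W_1$ map some $\gamma\times\mathbb R$ onto $a_0$, and let $a$ be the transitive closure of $\{a_0,\rho\}$. Then $M_2^\#(a)\in W_1$, and forcing with $\mathbb H$ over it well-orders $a$. Apply the last clause of (Q4).

### Adding Cohen reals

Let $\kappa\ge\aleph_2$ be a cardinal of $W$, and let $\vec c=\langle c_i:i<\kappa\rangle$ be a $W$-generic sequence of Cohen reals in $2^\omega$. Clearly $2^{\aleph_0}\ge\kappa$ in $W[\vec c]$. We verify the hypotheses of Theorem 8 there.

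Hypothesis (H3) is preserved by forcing. Hypothesis (H2) holds because each subset of $\omega_1$ depends on only $\aleph_1$ coordinates.

For (H1), let $A\subseteq\omega_1$. Choose a nice name for $A$ supported on a set $I=\{i_\xi:\omega\le\xi<\omega_1\}$, enumerated injectively in $W$. Let $k_\xi:\xi\times2\to\xi$ be the $L$-least bijection, and define a Lévy sequence
$$g(\xi,n)=k_\xi\bigl(f(\xi,n),c_{i_\xi}(n)\bigr).$$
Both $f$ and $\langle c_{i_\xi}:\omega\le\xi<\omega_1\rangle$ can be decoded from $g$. After reindexing by $\xi$, the name for $A$ is coded by a subset of $\omega_1$ in $W$. That subset is $f$-definable by (W1). Hence $A$ is $g$-definable.

To see that $g$ is pseudogeneric, we use Lemma 2. Let $B\subseteq\omega_1$. It has a name supported on $I\cup J$, where $J$ is disjoint from $I$ and has size at most $\aleph_1$. Reindex $J$ by countable ordinals in $W$. By (W1), the reindexed name lies in some $L[b,f]$ with $b$ bounded.

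Choose $\alpha$ as in (W2), and put
$$K=L[b,f{\restriction}\alpha]\bigl[\vec c{\restriction}J,\ \langle c_{i_\xi}:\omega\le\xi<\alpha\rangle\bigr].$$
The Cohen reals are generic over $W\supseteq L[b,f]$. So by the product lemma, the pair $(f^\alpha,\langle c_{i_\xi}:\xi\ge\alpha\rangle)$ is generic over $K$. In that product forcing, the pairs of conditions with equal domains are dense, and the maps $k_\xi$ identify them with $\mathbb C(\alpha,\omega_1)$. Thus $g^\alpha$ is $K$-generic and $B\in K[g^\alpha]$, as required.

Theorem 8 now gives clause (1) of Theorem A.

For clause (3), suppose a well-order of $\mathbb R$ is definable from ordinals and some $a\in H_{\omega_2}$. Then every real is ordinal definable from $a$. Choose $I\in W$ of size $\aleph_1$ with $a\in W[\vec c{\restriction}I]$. By homogeneity of the remaining forcing, every real belongs to $W[\vec c{\restriction}I]$. This fails for $c_i$ with $i\notin I$.

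Finally, every member of $L(P(\omega_1))$ is ordinal definable from a subset of $\omega_1$. So that model contains no well-order of $\mathbb R$. This proves Theorem A. ∎

## 7. Proof of Theorem B

Assume there is no inner model with a Woodin cardinal. We use three further known results.

**(K1)** The core model $K$ exists, is iterable, and computes successors of singular cardinals correctly [8]. It satisfies $\square_\nu$ for every infinite cardinal $\nu$ [14].

**(K2)** (See [16, 18].) Consider passive, 1-small premice that satisfy $\mathrm{ZFC}^-$, have a largest cardinal and have no Woodin cardinal. Such a premouse is iterable if and only if its countable elementary submodels are. For countable ones, iterability is $\Pi^1_2$ in the codes. Iteration strategies are unique, and the comparison and Dodd–Jensen lemmas hold.

**(K3)** (Jensen [7]; see [13] for the need to take $\tau$ above the continuum.) Let $\tau>2^{\aleph_0}$ be regular. Let $\langle T_\xi:\xi<\omega_1\rangle$ partition $\omega_1$ into stationary sets, and let each $E_\xi\subseteq\tau\cap\mathrm{cof}(\omega)$ be stationary. Then a subcomplete forcing adds an increasing continuous cofinal map $c:\omega_1\to\tau$ with $c[T_\xi]\subseteq E_\xi$ for all $\xi$.

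In this section, a *mouse* is an iterable premouse as in (K2) of size $\omega_1$.

Being a mouse is $\Sigma_1$ in the parameter $\omega_1$. To see this, require a filtration of the premouse by countable elementary submodels, together with real codes for them. Require also that the $\Pi^1_2$ condition holds of each code in some transitive $\mathrm{ZFC}^-$ model containing $\omega_1$. By Shoenfield absoluteness, this certifies iterability.

Consider pairs $(M,w)$, where $M$ is a mouse and $w\in M$. Order them first by the mouse order. For mouse-equivalent $M$ and $M'$, compare the images of $w$ and $w'$ in the order of constructibility of a common nondropping iterate. By comparison and Dodd–Jensen, this is a prewellordering. It is definable over $H_{\omega_2}$, since the comparisons have length less than $\omega_2$.

Let $w=(\tau,\vec C,\zeta,\eta)$, where $M$ thinks that $\tau$ is a successor cardinal and that $\vec C$ is a square sequence on $\tau$. Write $C_\xi(\zeta)$ for the $\zeta$-th element of $C_\xi$. Say that $(M,w)$ *codes* $Z\subseteq\omega_1$ if there is an increasing continuous cofinal $c:\omega_1\to\tau$ such that, for all limit $\alpha$,
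$$\operatorname{otp}(C_{c(\alpha)})>\zeta\qquad\text{and}\qquad\bigl(\alpha\in Z\iff C_{c(\alpha)}(\zeta)=\eta\bigr).$$

**Claim 1.** Sets coded by equivalent pairs agree on a club.

*Proof.* Let $c$ witness that $(M,w)$ codes $Z$. Let $i:M\to M^*$ be a nondropping iteration map, and put $\vec C^*=i(\vec C)$. The map $i$ is continuous at the successor cardinal $\tau$. So $c^*(\alpha)=\sup i[c(\alpha)]$ is continuous and cofinal in $i(\tau)$. Using the strict supremum, it is also increasing.

For limit $\alpha$, the ordinal $c^*(\alpha)$ is either $i(c(\alpha))$ or a limit point of $i(C_{c(\alpha)})$. By coherence,
$$C^*_{c^*(\alpha)}=i(C_{c(\alpha)})\cap c^*(\alpha).$$
The $i(\zeta)$-th element of this set is $i(C_{c(\alpha)}(\zeta))$. Hence $(M^*,i(w))$ codes $Z$.

Equivalent pairs iterate to a common pair. Any two increasing continuous cofinal maps from $\omega_1$ into the same ordinal agree on a club. ∎

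Fix a partition $\langle T_\xi:\xi<\omega_1\rangle$ of $\omega_1$ into stationary sets. For $A\subseteq\omega_1$, put $Z_A=\bigcup_{\xi\in A}T_\xi$.

**Claim 2.** Under BSCFA, every $Z_A$ is coded by some pair.

*Proof.* Let $\nu>2^{\aleph_0}$ be singular and put $\tau=\nu^+=\nu^{+K}$. Let $\vec C\in K$ be a $\square_\nu$-sequence.

There is $\zeta<\nu$ such that, for every $\eta<\tau$, stationarily many $\xi$ of cofinality $\omega$ have $C_\xi(\zeta)$ defined and greater than $\eta$. Otherwise, intersecting $\nu$ clubs and taking the supremum of $\nu$ bounds would give some $C_\xi$ bounded in $\xi$.

By Fodor's lemma, choose $\eta$ so that both
$$S_1=\{\xi\in\tau\cap\mathrm{cof}(\omega):C_\xi(\zeta)=\eta\},\qquad S_0=\{\xi\in\tau\cap\mathrm{cof}(\omega):C_\xi(\zeta)>\eta\}$$
are stationary.

Force as in (K3), with $E_\xi=S_1$ for $\xi\in A$ and $E_\xi=S_0$ otherwise. Then collapse $M=K|\tau^{+K}$ to size $\omega_1$ with countable conditions. This two-step iteration is subcomplete.

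In the extension, the collapse of any countable elementary submodel of $M$ lies in $V$. By absoluteness it embeds into $M$ in $V$, so it satisfies the $\Pi^1_2$ iterability condition. Thus $(M,(\tau,\vec C,\zeta,\eta))$ witnesses the $\Sigma_1$ statement that some pair codes $Z_A$. By (Q1), this statement holds in $V$. ∎

Send each $A\subseteq\omega_1$ to the least equivalence class containing a pair that codes $Z_A$. Distinct sets $A$ give sets $Z_A$ with stationary symmetric difference, so this map is injective by Claim 1. Pulling back the order on classes gives a well-order of $P(\omega_1)$, definable over $H_{\omega_2}$ from $\langle T_\xi:\xi<\omega_1\rangle$. This proves Theorem B. ∎

## 8. Remaining questions

The models of Theorem A satisfy $\neg\mathrm{CH}$, and the proof treats only the bounded axiom. It leaves three questions open.

1. Does BSCFA + CH imply $2^{\aleph_1}=\aleph_2$?
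2. Does SCFA imply $2^{\aleph_0}\le\aleph_2$?
3. What is the exact consistency strength of BSCFA together with the absence of a well-order of $P(\omega_1)$ definable over $H_{\omega_2}$? Theorems A and B place it between one Woodin cardinal and a proper class of Woodin limits of Woodin cardinals.
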